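\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tra}{tr}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\HH{\mathbb H}
\def\CP{\mathbb{CP}}
\def\hh{\mathfrak h}
\def\kk{\mathfrak k}
\def\CC{\mathcal C}
\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\II{\mathcal I}
\def\MM{\mathcal M}
\def\NN{\mathcal N}
\def\PP{\mathcal P}
\def\RR{\mathcal R}
\def\UU{\mathcal U}
\def\VV{\mathcal V}
\def\ZZ{\mathcal Z}
\def\sA{\mathsf A}
\def\sE{\mathsf E}
\def\CS{\mathsf{CS}}
\def\dvol{\mathrm{dvol}}

\begin{document}

\title{Local invariants and anomalies on contact manifolds}
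\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that a contact invariant obtained by integrating a local
  density of a contact metric is zero, in every dimension. This answers
  a question of Seshadri and the problem left open by Rumin and
  Seshadri in their study of contact analytic torsion. We then find all
  real invariants of contact metrics whose first variation is local.
  Each one splits uniquely into the integral of a local density, a
  contact invariant and, in dimensions $4k-1$ only, a multiple of the
  Atiyah--Patodi--Singer eta invariant. In particular the contact
  Ray--Singer metric has exactly one contact-invariant correction of
  this type.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

On a closed manifold of odd dimension, the Ray--Singer metric
$\|\quad\|_{RS}$ does not depend on the Riemannian metric. The reason is
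parity: its variation is a constant term in a heat expansion, and there
is no such term. Rumin and Seshadri \cite{RS} built an analogous metric
$\|\quad\|_C$ from the contact complex of a closed contact manifold
$(M,H)$ of dimension $2n+1$. It depends on a \emph{contact metric}
$g=(\theta,J)$, made of a contact form and a calibrated complex structure
on $H$, through the torsion function
\begin{equation}
  \label{eq:kappa}
  \kappa(s)=\sum_{k=0}^n(-1)^k(n+1-k)\,\zeta(\Delta_k)(s)
\end{equation}
of the fourth-order Laplacians $\Delta_k$ of that complex. Parity is of
no help here, since the homogeneous dimension $2n+2$ is even.

Two facts are proved in \cite{RS} in all dimensions. The number
$\kappa(0)$ is a contact invariant given by the integral of a local
density, and the variation of $\ln\|\quad\|_C$ is local. In dimension $3$
the relevant curvature invariants can be listed. The list shows that
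$\kappa(0)=0$, and that $\|\quad\|_C$ becomes a contact invariant once
corrected by two curvature integrals and an eta invariant. Whether
invariants of the type of $\kappa(0)$ vanish in higher dimensions was left
open.

\smallskip

Our first aim is to settle this problem. It is not specific to torsion.
Contact invariants of a local nature also arise from the eta function of
the contact complex \cite[Remark~9.3]{BHR}, from volume renormalisation
\cite{Ses2}, and from Szeg\H{o} projectors, where Boutet de Monvel
\cite{BdM} proved that the invariant is zero. Seshadri
\cite[Appendix~A]{Ses1}, \cite[\S7.2]{Ses2} asked whether every contact
invariant given by the integral of a local curvature expression vanishes.
Theorem~\ref{thm:local} says that it does. If $P$ is any local density,
polynomial or not, then
$$
\int_M P(\theta,J)\ \text{ is independent of }(\theta,J)
\quad\Longrightarrow\quad \int_M P(\theta,J)=0\,.
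$$
When $P$ is scale invariant, it is the differential of a local form. It
also follows that the multiples of the volume are the only local integrals
which depend on $\theta$ but not on $J$; see Corollary~\ref{cor:volume}.

\smallskip

Our second aim is to describe the invariants $F(M,g)\in\R$ which, like
torsion, need not be local but have a local first variation.
Theorem~\ref{thm:main} states that every such invariant has a unique
decomposition
\begin{equation}
  \label{eq:main}
  F(M,g)=a\,\eta(M,g)+\int_M P(g)+F_0(M,H)\,.
\end{equation}
Here $P$ is a local density, $F_0$ is a contact invariant, $a$ is a
constant, and $\eta$ is the eta invariant of the signature operator. The
first term is absent when $n$ is even. So the picture found in dimension
$3$ in \cite[Corollary~3.8]{RS} holds in all dimensions and for all such
invariants.

Two separate facts lie behind \eqref{eq:main}. Modulo variations of local
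integrals, the possible local variations are classified by
$H^{2n+2}(BU(n);\R)$; this is Theorem~\ref{thm:anomaly}. Only the
multiples of Hirzebruch's class $L$ come from real-valued invariants,
because the vanishing of the signature is the only constraint on the
rational Chern numbers of contact mapping tori; this is
Proposition~\ref{prop:tori}. The latter also gives contactomorphisms of
non-zero contact degree, in the sense of Epstein and Melrose \cite{EM}, in
every dimension at least $5$.

\smallskip

In the last part we return to torsion. Theorem~\ref{thm:torsion} shows
that $\kappa(0)=0$, that its density is a divergence, and that
$\|\quad\|_C$ has exactly one contact-invariant correction of the form
\eqref{eq:main}. The closest earlier result is due to Albin and Quan
\cite{AQ}, who proved through the sub-Riemannian limit that
$\ln(\|\quad\|_C/\|\quad\|_{RS})$ is a local integral. The vanishing of
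the particular invariant $\kappa(0)$ can also be deduced from their
theorem, by rescaling $\theta$. Our general theorems do not rely on it,
and we use it only to identify the corrected metric with
$\|\quad\|_{RS}$. We do not obtain a closed formula for the correction,
nor do we extend the trace formulae of \cite{RS} beyond the Seifert case.

\smallskip

The Riemannian model for Theorem~\ref{thm:local} is Gilkey's solution of
a conjecture of Singer \cite{Gilkey}, and there is a symplectic version
due to Tamarkin \cite{Tamarkin}. The model for Theorem~\ref{thm:anomaly}
is Anderson's classification of natural variational principles
\cite{Anderson}. Both statements are variational counterparts of Feigin's
computation of the cohomology of formal contact vector fields (see
\cite[Ch.~2]{Fuks}), which we do not use. Our method is a linearised form
of the descent equations of local BRST cohomology \cite{BBH}. Two features
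of contact geometry keep it short: a contact vector field is given by one
unconstrained function, and the Killing fields of the Heisenberg group
have non-positive weight. Proposition~\ref{prop:tori} is a contact
analogue of a theorem of Neumann \cite{Neumann}, and rests on the
$h$-principle of Borman, Eliashberg and Murphy \cite{BEM}.

\smallskip

In \S\ref{sec:local} we define local forms and anomalies and expand them
around the Heisenberg group. The linearised problem is solved in
\S\ref{sec:linear}. Local contact invariants are treated in
\S\ref{sec:vanishing}, and invariants with local variation in
\S\ref{sec:variation}. The applications to analytic torsion are in
\S\ref{sec:torsion}.

\section{Local forms on contact manifolds}
\label{sec:local}

Throughout, $n\geq1$ is fixed. Contact manifolds have dimension $m=2n+1$
and are cooriented, and contactomorphisms preserve the coorientation.

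\subsection{Local forms and anomalies}

A \emph{contact metric} on $(M,H)$ is a pair $g=(\theta,J)$, where
$\theta$ is a positive contact form and $J$ is a complex structure on $H$
such that $d\theta(\cdot,J\cdot)$ is symmetric and positive. No
integrability is assumed. The manifold is oriented by
$\dvol=\theta\wedge d\theta^n$, and the space of contact metrics is
contractible. For a constant $c>0$ we put
$$
g_c=(c^2\theta,J)\,.
$$
A variation $\dot g=(\dot\theta/\theta,\dot J)$ is a section of a vector
bundle $\VV$, which is the same for $g$ and $g_c$.

Let $\HH=\R^{2n}\times\R$ be the Heisenberg group, with its standard
left-invariant contact metric $g_0=(\theta_0,J_0)$. It is acted on by
$K=U(n)$ and by the dilations $h_c$, with $h_c^*\theta_0=c^2\theta_0$.
Write $\mathfrak{sp}(2n,\R)=\kk\oplus\mathfrak m$ for the Cartan
decomposition and set $V=\R\oplus\mathfrak m$. In the left-invariant frame
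of $H$, a contact metric on an open subset of $\HH$ reads
$$
g(u)=\bigl(e^{u'}\theta_0,\ e^{u''}J_0e^{-u''}\bigr)
$$
for a unique function $u=(u',u'')$ with values in $V$.

\begin{defn}
  A \emph{local $k$-form} is a rule $\alpha$ that assigns a $k$-form
  $\alpha(g)$ to each contact metric on each contact manifold, subject to
  two conditions. It commutes with pull-back by open contact embeddings,
  and the components of $\alpha(g(u))$ in the left-invariant coframe are
  smooth functions of finitely many left-invariant derivatives of $u$. It
  is a \emph{local density} if $k=m$, and it is \emph{scale invariant} if
  $\alpha(g_c)=\alpha(g)$ for all $c$.
\end{defn}

Any invariant polynomial in the curvature and torsion of the
Tanaka--Webster--Tanno connection \cite{Tanno}, the tensor $\nabla J$, and
their covariant derivatives gives a local density when multiplied by
$\dvol$. Local densities with values in $\VV^*$ are defined in the same
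way.

\begin{defn}
  A \emph{local $1$-form} on the space of contact metrics is an expression
  $$
  \sE(g)[\dot g]=\int_M\langle E(g),\dot g\rangle\,,
  $$
  where $E$ is a local density with values in $\VV^*$. It is an
  \emph{anomaly} if, on each closed contact manifold, it is closed on all
  smooth finite-dimensional families of contact metrics and vanishes on
  $\dot g=\mathcal L_Xg$ for all contact vector fields $X$.
\end{defn}

We write $\delta$ for first variations. If $P$ is a local density, then
integration by parts shows that $\delta\int P$ is an anomaly.

Hypotheses made on closed manifolds may be tested on $\HH$, using
compactly supported $u$ and $X$. Indeed $\HH$ is contactomorphic to the
complement of a point in the standard sphere. A family $g(u)$, with $u$
supported in a fixed compact set, therefore agrees near that set with a
family on the sphere which is constant elsewhere.

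\subsection{Linearised curvature}

Let $\hh$ be the Lie algebra of left-invariant vector fields on $\HH$, and
$\UU$ its enveloping algebra. Both are graded by \emph{weight}: horizontal
fields have weight $1$ and the Reeb field has weight $2$. Thus $\hh^*$ has
weights $-1$ and $-2$. Let
$$
\FF=\UU\otimes V^*
$$
be the space of left-invariant scalar differential operators acting on
$u$. Its symmetric power $S^q\FF$ is the space of left-invariant
differential polynomials in $u$ which are homogeneous of degree $q$. The
algebra $\hh$ acts on it by differentiation.

If $W$ is a graded module over $\hh$ and $K$, we denote by
$$
C^k(W)\subset\Lambda^k\hh^*\otimes W
$$
the subspace of $K$-invariant elements of weight $0$. It is a direct
summand of the Chevalley--Eilenberg complex, and $W\mapsto C^k(W)$ is
exact. For $W=S^q\FF$ the differential $d$ is the exterior derivative.
Since $h_c^*g(u)=g(u\circ h_c)_c$, a scale invariant local $k$-form has a
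Taylor series at $u=0$ of the form
$$
\alpha(g(u))\sim\sum_{q\geq0}\alpha_q(u)\,,\qquad\alpha_q\in C^k(S^q\FF)\,.
$$
For $k\geq1$ one has $\alpha_0=0$, by weight. We write $O(u^q)$ for a
local expression whose Taylor series starts in degree at least $q$.

Let $X_f$ be the contact vector field with $\theta_0(X_f)=f$, and
$\varphi_t$ its flow. Writing $\varphi_t^*g(u)=g(u_t)$, we have
\begin{equation}
  \label{eq:gauge}
  \partial_tu_t\big|_{t=0}=\ell f+O(u)\,,
\end{equation}
where $\ell$ is a left-invariant, $K$-equivariant operator of weight $2$.
Let $\PP_j$ denote the polynomials on $\HH$ which are homogeneous of
degree $j$ under the dilations.

\begin{lemma}
  \label{lemma:Killing}
  The map $\ell:\PP_{j+2}\to\PP_j\otimes V$ is injective for $j\geq1$.
  For $j=0$ it is onto, and $f\mapsto X_f$ identifies its kernel with
  $\kk$.
\end{lemma}

\begin{proof}
  For $f\in\PP_2$ the fields $X_f$ generate the dilations and the linear
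  symplectic group. This group acts transitively on left-invariant
  contact metrics, with stabiliser $K$, which gives the case $j=0$.

  Let $j\geq1$ and $\ell f=0$. Then $X_f$ is a Killing field of the
  Riemannian metric $d\theta_0(\cdot,J_0\cdot)+\theta_0^2$. Being
  homogeneous of positive degree, it vanishes at $0$ and its linear part
  there is nilpotent. This linear part is also skew-symmetric, hence
  zero. A Killing field is determined by its $1$-jet, so $f=0$.
\end{proof}

Let $\GG$ be $\UU$, seen as the space of operators acting on $f$, with all
weights lowered by $2$. The map $D\mapsto D\circ\ell$ is a morphism
$\FF\to\GG$ of graded modules. We define $\MM$ and $\CC$ by the exact
sequence
\begin{equation}
  \label{eq:sequence}
  0\longrightarrow\MM\longrightarrow\FF\longrightarrow\GG
  \longrightarrow\CC\longrightarrow0\,.
\end{equation}
One may think of $\MM$ as the components of the linearised curvature and
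of its derivatives. By evaluation at $0$, the weight $j$ parts of $\FF$
and $\GG$ are dual to $\PP_j\otimes V$ and $\PP_{j+2}$. Hence
Lemma~\ref{lemma:Killing} says that
\begin{equation}
  \label{eq:weights}
  \MM\text{ has weights }\geq1\,,\qquad\CC\text{ has weights }\leq0\,,
  \qquad\CC_0=\kk^*.
\end{equation}
In particular $C^m(S^q\MM)=0$ for $q>2n+2$.

\subsection{Normal charts}

The next result allows us to pass between local forms and their leading
terms.

\begin{prop}
  \label{prop:normal}
  \begin{enumerate}
  \item A scale invariant local form, or $\VV^*$-valued local density,
    whose Taylor series vanishes is zero.
  \item If $\alpha$ is a scale invariant local $k$-form and
    $\alpha=O(u^q)$, then $\alpha_q\in C^k(S^q\MM)$.
  \item Every element of $C^k(S^q\MM)$ is the term $\alpha_q$ of a scale
    invariant local form $\alpha=O(u^q)$.
  \item Let $P$ be a local density, scalar or $\VV^*$-valued. Then for
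    $c\geq1$
    \begin{equation}
      \label{eq:expansion}
      P(g_c)=\sum_{w=0}^{2n+2}c^wP^{(w)}(g)+c^{-1}P^{[1/c]}(g)\,,
    \end{equation}
    where the $P^{(w)}$ are local densities, $P^{(0)}$ is scale
    invariant, and $P^{[\varepsilon]}$ is a smooth family of local
    densities for $\varepsilon\in[0,1]$.
  \end{enumerate}
\end{prop}

\begin{proof}
  For $j\geq1$ fix a $K$-invariant complement $\NN_j$ of
  $\ell(\PP_{j+2})$ in $\PP_j\otimes V$. A \emph{chart} at $x\in M$ is a
  germ of contactomorphism $\psi:(\HH,0)\to(M,x)$. Write $\psi^*g=g(u)$,
  and let $u_j\in\PP_j\otimes V$ be the terms of the Taylor series of $u$
  at $0$. Given $r\geq1$, we call $\psi$ \emph{normal} if $u_0=0$ and
  $u_j\in\NN_j$ for $1\leq j\leq r$.

  Up to any finite order, a germ of contactomorphism of $(\HH,0)$ is a
  product
  $$
  A\circ\exp X_{f_1}\circ\exp X_{f_2}\circ\cdots\,,\qquad f_j\in\PP_{j+2}\,,
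  $$
  with $A$ a dilation times a linear symplectic map. The factor $A$
  achieves $u_0=0$, and is then fixed up to $K$. When $u_0=0$,
  homogeneity and \eqref{eq:gauge} show that composing with
  $\exp X_{f_j}$ adds $\ell f_j$ to $u_j$ and leaves the lower terms
  unchanged. By Lemma~\ref{lemma:Killing}, exactly one $f_j$ brings $u_j$
  into $\NN_j$. Thus normal charts exist, and two of them differ by an
  element of $K$ and by factors with $j>r$. These last factors affect
  neither $d\psi_0$ nor $u_1,\dots,u_r$. Starting from any chart, and
  taking $A$ positive symmetric, the normalising data $A,f_1,\dots,f_r$
  are smooth functions of the original $u_0,\dots,u_r$.

  It follows that local $k$-forms are the same thing as smooth
  $K$-equivariant maps
  $$
  p:\NN_1\oplus\dots\oplus\NN_r\longrightarrow\Lambda^k\hh^*,
  $$
  for $r$ large, the value of $p$ being carried to $x$ by $d\psi_0$. The
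  same holds with values in $\VV^*$. If $\psi$ is normal for $g$, then
  $\psi\circ h_{1/c}$ is normal for $g_c$, and $u_j$ is replaced by
  $c^{-j}u_j$. So a density satisfies
  $$
  P(g_c)=c^{2n+2}\,p(c^{-1}u_1,\dots,c^{-r}u_r)\,\dvol\,,
  $$
  and (4) is Taylor's formula in $1/c$. In the scale invariant case each
  component of $p$ is smooth and homogeneous in variables of positive
  weight. It is therefore a polynomial, which gives (1).

  For (3), restrict the given element to normal jets. This defines a
  local form, which is scale invariant since the element has weight $0$.
  For small $u$, the normalising map at any point is
  $\mathrm{Id}+O(u)$, and the normal jet is that of $u+\ell f+O(u^2)$ for
  some $f$ linear in $u$. As $\MM$ annihilates $\ell f$, the form has the
  required leading term.

  For (2), differentiate $\alpha(g(u_t))=\varphi_t^*\alpha(g(u))$ at
  $t=0$. By \eqref{eq:gauge}, the terms of degree $q-1$ in $u$ give
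  $\partial_t\alpha_q(u+t\,\ell f)|_{t=0}=0$ for all $u$ and $f$. This
  means that the components of $\alpha_q$ lie in $S^q\MM$.
\end{proof}

\subsection{Chern--Simons anomalies}
\label{sec:CS}

Tanno's connection $\nabla^T$ preserves $H$ and its metric \cite{Tanno},
and is the same for $g$ and $g_c$. Hence
$\nabla=\nabla^T-\frac12J(\nabla^TJ)$ is a natural, scale invariant
unitary connection on $H$. Let $R$ be its curvature. Let
$$
\II=(S^{n+1}\kk^*)^K\cong H^{2n+2}(BU(n);\R)
$$
be the space of invariant polynomials of degree $n+1$, seen as symmetric
multilinear forms. Given a path $g_t$, identify the Hermitian bundles
$(H,g_t)$ smoothly with a fixed one, and put for $\Phi\in\II$
$$
\CS_\Phi(g)[\dot g]=(n+1)\int_M\Phi(\dot\nabla,R,\dots,R)\,.
$$
Another identification adds a term $\nabla\xi$ to $\dot\nabla$, which does
not contribute, by the Bianchi identity.

This is a scale invariant anomaly. It is local by integration by parts. On
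a family with parameter space $B$, it is up to sign the integral over $M$
of a Chern--Weil form $\Phi(H)$ on $M\times B$, so it is closed. For
$\dot g=\mathcal L_Xg$ one can take $\dot\nabla=i_XR$, and the integrand
$i_X\Phi(R,\dots,R)$ is zero since $2n+2>m$. The same description shows
that if $\varphi$ is a contactomorphism with mapping torus $M_\varphi$,
and $g_t$ joins $g$ to $\varphi^*g$, then
\begin{equation}
  \label{eq:period}
  \int_0^1\CS_\Phi(g_t)[\dot g_t]\,dt
  =\pm\langle\Phi(H),[M_\varphi]\rangle\,.
\end{equation}

On $\HH$, applying $e^{-u'/2}e^{u''}$ to the left-invariant frame gives a
unitary frame $e(u)$ for $g(u)$. The connection form of $\nabla$ in this
frame is $\omega(u)+O(u^2)$, where
$\omega\in\hh^*\otimes\FF\otimes\kk$ is $K$-invariant of weight $0$. With
$\Omega=d\omega$ we get
\begin{equation}
  \label{eq:CSlead}
  \CS_\Phi=\delta\sA_\Phi+O(u^{n+1})\,,\qquad
  \sA_\Phi(u)=\int_\HH\Phi(\omega,\Omega,\dots,\Omega)\,.
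\end{equation}

Finally take $u=0$ in \eqref{eq:gauge}. The frame $\varphi_t^*e(0)$ is
unitary and parallel for $g(u_t)$. It differs from $e(u_t)$ by a
$K$-valued function $1+t\lambda(f)+O(t^2)$, where
$\lambda\in\GG\otimes\kk$ is $K$-invariant of weight $0$. Therefore
\begin{equation}
  \label{eq:lambda}
  \omega(\ell f)=\pm\,d\l\hspace{-0.28em}\phantom{l}\!\!\lambda(f)\,.
\end{equation}
When $X_f\in\kk$ one has $u_t=0$ and $\lambda(f)=\pm X_f$. So the image of
$\lambda$ in $\CC_0\otimes\kk=\kk^*\otimes\kk$ is plus or minus the
identity.

\section{The linearised problem}
\label{sec:linear}

For $q\geq1$, let $\ZZ^q$ be the space of functionals
$$
\sA(u)=\int_\HH p(u)\,,\qquad p\in C^m(S^q\FF)\,,
$$
defined on compactly supported $u$, such that $\sA(u+\ell f)=\sA(u)$ for
all compactly supported $f$. It contains $\int p$ for every
$p\in C^m(S^q\MM)$. The question is how far it is from consisting of these
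only.

\begin{prop}
  \label{prop:linear}
  \begin{enumerate}
  \item If $p\in C^m(S^q\MM)$ and $\int p=0$, then $p=d\beta$ with
    $\beta\in C^{m-1}(S^q\MM)$.
  \item If $q\neq n+1$, every element of $\ZZ^q$ equals $\int p$ for some
    $p\in C^m(S^q\MM)$.
  \item If $q=n+1$, every element of $\ZZ^q$ equals $\int p+\sA_\Phi$ for
    some $p\in C^m(S^q\MM)$ and a unique $\Phi\in\II$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Regard $\FF\to\GG\to\CC$ as a complex in degrees $0,1,2$. Its $q$-th
  graded symmetric power is
  $$
  \RR^j=\bigoplus_{\substack{a+b+c=q\\ b+2c=j}}
  S^a\FF\otimes\Lambda^b\GG\otimes S^c\CC\,,\qquad0\leq j\leq2q\,,
  $$
  and its differential $\sigma$ is the derivation extending the two
  arrows. By \eqref{eq:sequence}, the three-term complex is, as a complex
  of vector spaces, the sum of $\MM$ and of a contractible complex. Hence
  $\RR^*$ is a resolution of $S^q\MM$. The double complex $C^k(\RR^j)$,
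  with total differential $d+\sigma$, thus has the same cohomology as
  $C^*(S^q\MM)$. We compute it in the other order, by the spectral
  sequence $E_1^{j,k}=H^k(C^*(\RR^j),d)$.

  \smallskip
  $\bullet$ Suppose $j<2q$. Each summand of $\RR^j$ then has $a+b\geq1$,
  so it is a direct summand of a module $\UU\otimes W$ with the diagonal
  action. Such a module is free over $\UU$. The Chevalley--Eilenberg
  complex of $\UU$ is the Koszul resolution read backwards, and has
  cohomology in degree $m$ only. Hence $E_1^{j,k}=0$ for $k<m$.

  \smallskip
  $\bullet$ For $j=2q$ one has $\RR^{2q}=S^q\CC$. By \eqref{eq:weights},
  $\Lambda^k\hh^*\otimes S^q\CC$ has only negative weights when $k>0$.
  Hence
  $$
  E_1^{2q,k}=0\quad\text{for }k>0\,,\qquad E_1^{2q,0}=(S^q\kk^*)^K.
  $$

  \smallskip
  $\bullet$ An element of $C^m(\RR^0)$ or $C^m(\RR^1)$ is $d$-exact if and
  only if its integral vanishes for all compactly supported arguments. To
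  see this, polarise it and integrate by parts until one argument is no
  longer differentiated; the coefficient of that argument must then be
  zero. Since $\sigma p(u,f)=\partial_tp(u+t\,\ell f)|_{t=0}$ on $\RR^0$,
  we get $E_2^{0,m}=\ZZ^q$.

  \smallskip
  So the first page consists of the row $k=m$ and of the single term
  $E_1^{2q,0}$. As $m$ is odd, the only term of total degree $m$ is
  $E^{0,m}$. Therefore the edge map
  $$
  H^m(C^*(S^q\MM))\longrightarrow\ZZ^q,\qquad[p]\longmapsto\int p\,,
  $$
  is injective, with image $E_\infty^{0,m}$. This proves (1). A higher
  differential leaving $E_2^{0,m}$ can only land in $E^{2q,0}$, which
  requires $2q=m+1$. This proves (2). For $q=n+1$ we are left with the
  exact sequence
  $$
  0\longrightarrow H^m(C^*(S^q\MM))\longrightarrow\ZZ^q
  \xrightarrow{\ d_{m+1}\ }\II\,,
  $$
  and (3) will follow if $\sA_\Phi\in\ZZ^q$ and
  $d_{m+1}\sA_\Phi=\pm\Phi$.

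  We work in the graded commutative algebra formed by the double
  complexes for all $q$. By \eqref{eq:lambda} we can fix the sign of
  $\lambda$ so that $\sigma\omega+d\lambda=0$. Set $\gamma=\sigma\lambda$,
  which is plus or minus the identity of $\kk$. Then
  $$
  (d+\sigma)(\omega+\lambda)=\Omega+\gamma\,.
  $$
  Both $\Omega$ and $\gamma$ are closed for $d+\sigma$; for $d\gamma=0$
  one uses \eqref{eq:weights}. Consider
  $$
  \Psi=\sum_{i=0}^n\Phi\bigl(\omega+\lambda,\
  \underbrace{\Omega,\dots,\Omega}_{i}\,,\
  \underbrace{-\gamma,\dots,-\gamma}_{n-i}\bigr)\,.
  $$
  Its component in $C^m(\RR^0)$ is the integrand of $\sA_\Phi$. Its
  differential telescopes to
  $$
  (d+\sigma)\Psi=\Phi(\Omega,\dots,\Omega)-\Phi(-\gamma,\dots,-\gamma)\,.
  $$
  The first term is a form of degree $m+1$, hence zero, and the second is
  $\pm\Phi\in C^0(\RR^{2q})$. This is the required statement.
\end{proof}

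\section{Vanishing of local contact invariants}
\label{sec:vanishing}

\begin{thm}
  \label{thm:local}
  Let $P$ be a local density. Suppose that on each closed contact manifold
  of dimension $2n+1$ the integral $\int_MP(g)$ does not depend on the
  contact metric $g$. Then this integral is always zero. If moreover $P$
  is scale invariant, then $P=d\beta$ for a scale invariant local
  $2n$-form $\beta$.
\end{thm}

We prove a slightly stronger statement, which will also be needed in
\S\ref{sec:variation}.

\begin{prop}
  \label{prop:rigid}
  Let $P$ be a scale invariant local density, and suppose that
  $\delta\int P=\CS_\Phi$ for some $\Phi\in\II$. Then $\Phi=0$, and
  $P=d\beta$ for a scale invariant local form $\beta$.
\end{prop}

\begin{proof}
  Take $u$ compactly supported on $\HH$, and integrate the hypothesis
  along the path $g(tu)$. By \eqref{eq:CSlead},
  \begin{equation}
    \label{eq:integrated}
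    \int P_q=0\quad\text{for }q\leq n\,,\qquad\int P_{n+1}=\sA_\Phi\,,
  \end{equation}
  and if $\Phi=0$ then $\int P_q=0$ for all $q$.

  Suppose that $P=O(u^q)$ and $\int P_q=0$. By
  Proposition~\ref{prop:normal}\,(2), $P_q$ lies in $C^m(S^q\MM)$. By
  Proposition~\ref{prop:linear}\,(1), it equals $d\beta_q$ with
  $\beta_q\in C^{m-1}(S^q\MM)$. By Proposition~\ref{prop:normal}\,(3),
  $\beta_q$ is the leading term of a scale invariant local form $\beta$.
  Then $P-d\beta=O(u^{q+1})$, and $P-d\beta$ satisfies the same
  hypothesis as $P$.

  Applying this for $q=1,\dots,n$, we may assume that $P=O(u^{n+1})$.
  Then $P_{n+1}\in C^m(S^{n+1}\MM)$. The last identity in
  \eqref{eq:integrated} and the uniqueness in
  Proposition~\ref{prop:linear}\,(3) give $\Phi=0$. The reduction can now
  be continued in all degrees. Since $C^m(S^q\MM)=0$ for $q>2n+2$,
  finitely many steps lead to a density with vanishing Taylor series. It
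  is zero by Proposition~\ref{prop:normal}\,(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  Integrate \eqref{eq:expansion} over $M$. The left-hand side does not
  depend on $c$, so letting $c\to+\infty$ gives
  $\int_MP(g)=\int_MP^{(0)}(g)$. Thus $P^{(0)}$ satisfies the hypothesis
  of Proposition~\ref{prop:rigid} with $\Phi=0$. Hence $P^{(0)}=d\beta$,
  and the integral vanishes by Stokes' formula.
\end{proof}

Independence of $J$ alone already leaves almost nothing.

\begin{cor}
  \label{cor:volume}
  Let $P$ be a local density whose integral over closed manifolds depends
  on the contact form but not on $J$. Then there is a constant $b$ such
  that $\int_MP=b\int_M\theta\wedge d\theta^n$ for all $(M,\theta)$.
\end{cor}

\begin{proof}
  The variation of $\int P$ is $\int(\dot\theta/\theta)\,E$ for a local
  density $E$, which does not depend on $J$ either. By Darboux's theorem
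  all germs of contact forms are isomorphic. So $E=(n+1)\,b\,\dvol$ for a
  universal constant $b$, and Theorem~\ref{thm:local} applies to
  $P-b\,\dvol$.
\end{proof}

\section{Invariants with local variation}
\label{sec:variation}

For $n$ odd, let $\eta(M,g)$ be the eta invariant \cite{APS} of the odd
signature operator of the Riemannian metric
$d\theta(\cdot,J\cdot)+\theta^2$. For $n$ even, we put $\eta=0$.

\begin{thm}
  \label{thm:main}
  Let $F(M,g)$ be a real number attached to each closed contact manifold
  of dimension $2n+1$ with a contact metric. Assume that $F$ is invariant
  under isomorphisms, that it is smooth on smooth families, and that
  $\delta F$ is a local $1$-form. Then there are a constant $a$, a local
  density $P$ and a contact invariant $F_0$ such that
  $$
  F(M,g)=a\,\eta(M,g)+\int_MP(g)+F_0(M,H)\,.
  $$
  Each of the three terms is uniquely determined by $F$.
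\end{thm}

The proof has a local part and a topological part, which we treat in turn.

\subsection{Classification of anomalies}

\begin{thm}
  \label{thm:anomaly}
  Every anomaly can be written as
  $$
  \sE=\delta\int P+\CS_\Phi\,,
  $$
  with $P$ a local density and $\Phi\in H^{2n+2}(BU(n);\R)$. The class
  $\Phi$ and the functional $\int P$ are unique.
\end{thm}

\begin{proof}
  We first reduce to the scale invariant case. Let $\sE_c$ be the
  pull-back of $\sE$ by $g\mapsto g_c$; it has density $E(g_c)$. Let
  $Q=\langle E,(2,0)\rangle$ be the value of $E$ on the generator of
  rescalings. Closedness of $\sE$ on the two-parameter families $(g_t)_c$
  reads $c\,\partial_c\sE_c=\delta\int_MQ(g_c)$, so that
  $$
  \sE=\sE_c-\delta\int_M\int_1^cQ(g_s)\,\frac{ds}{s}\,.
  $$
  By \eqref{eq:expansion}, as $c\to+\infty$ each term on the right is a
  combination of $1$, $\ln c$ and positive powers of $c$, up to $O(1/c)$.
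  The constant terms give $\sE=\sE^{(0)}-\delta\int P'$, where
  $\sE^{(0)}$ has density $E^{(0)}$ and
  $$
  P'=\int_0^1Q^{[\varepsilon]}\,d\varepsilon
  -\sum_{w=1}^{2n+2}\frac{Q^{(w)}}{w}
  $$
  is a local density. Hence $\sE^{(0)}$ is a scale invariant anomaly.

  \smallskip
  Assume now that $\sE$ is scale invariant and non-zero. On $\HH$ write
  it as $\int E(u)\cdot\dot u$, with $E(u)$ a $V^*$-valued density. By
  Proposition~\ref{prop:normal}\,(1), $E$ has a first non-zero Taylor
  term $E_{q-1}$. Since $\sE$ is closed, so is its leading term, and
  therefore
  $$
  \int E_{q-1}(u)\cdot\dot u=\delta\sA\,,\qquad\text{where}\quad
  \sA(u)=\frac1q\int E_{q-1}(u)\cdot u\,.
  $$
  Since $\sE$ vanishes on $\mathcal L_{X_f}g$, formula \eqref{eq:gauge}
  gives $\int E_{q-1}(u)\cdot\ell f=0$. Thus $\sA$ is a non-zero element
  of $\ZZ^q$.

  By Proposition~\ref{prop:linear}, $\sA=\int p+\sA_\Phi$ with
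  $p\in C^m(S^q\MM)$, and with $\Phi=0$ unless $q=n+1$. Let $P$ be a
  scale invariant local density with leading term $p$, as given by
  Proposition~\ref{prop:normal}\,(3). By \eqref{eq:CSlead},
  $$
  \sE-\delta\int P-\CS_\Phi
  $$
  is a scale invariant anomaly whose density is $O(u^q)$. We repeat this
  step. The process stops, because $\ZZ^q=0$ for $q>2n+2$ by
  Proposition~\ref{prop:linear}\,(2). This proves existence.

  \smallskip
  For uniqueness, suppose that $\delta\int P=\CS_\Phi$. Evaluating at
  $g_c$ and taking constant terms in \eqref{eq:expansion} gives
  $\delta\int P^{(0)}=\CS_\Phi$. So $\Phi=0$ by
  Proposition~\ref{prop:rigid}, and then $\int P=0$ by
  Theorem~\ref{thm:local}.
\end{proof}

\subsection{Chern numbers of contact mapping tori}

By \eqref{eq:period}, if $\delta\int P+\CS_\Phi$ is the variation of a
real invariant, then $\Phi$ vanishes on all contact mapping tori. We now
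determine their Chern numbers. The mapping torus $M_\varphi$ of a
contactomorphism is almost complex, with tangent bundle $H\oplus\C$. It
thus has a class in the complex bordism group $\Omega^U_{2n+2}$.

\begin{prop}
  \label{prop:tori}
  Let $x\in\Omega^U_{2n+2}$ have zero signature and satisfy
  $c_{n+1}[x]=0$. Then some non-zero multiple of $x$ has the same Chern
  numbers as the mapping torus of a contactomorphism of a closed contact
  manifold.
\end{prop}

\begin{proof}
  We pass successively from stably complex to almost contact, and then to
  contact mapping tori.

  \smallskip
  $\bullet$ Call \emph{fibred} a closed stably complex manifold which
  fibres over $S^1$ with connected fibre. Its signature is zero. The
  opposite of a fibred manifold is fibred, and so is its product with a
  connected stably complex manifold. Given two fibred manifolds of the
  same dimension, we can form their fibrewise connected sum along
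  sections. This surgery attaches $S^1$ times a $1$-handle, over which the
  stable complex structure extends since $SO/U$ is simply connected. The
  result is fibred and bordant to the disjoint union. So the classes of
  fibred manifolds span an ideal of $\Omega^U_*\otimes\Q$, and each element
  of this ideal has a non-zero multiple represented by one fibred
  manifold.

  Recall that $\Omega^U_*\otimes\Q$ is a polynomial algebra on any
  sequence of manifolds $N_k$, of dimensions $2k$, whose power sum Chern
  numbers $s_k[N_k]$ are non-zero; see \cite{Stong}. We take
  $N_2=\CP^2$, and show that the other $N_k$ can be taken fibred.

  For $N_1$, take the $2$-torus with the stable complex structure given
  by a line bundle of degree $2$, which is stably trivial as a real
  bundle. For $k\geq3$, let $W$ be a complex bundle of rank $k-1$ over
  $S^1\times S^3$ with $c_2(W)\neq0$, and let $N_k=\mathbb P(W)$. The base
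  being parallelisable, the tangent bundle of $N_k$ is stably
  $W\otimes\mathcal O(1)$. If $y=c_1(\mathcal O(1))$, then
  $y^{k-1}+c_2(W)\,y^{k-3}=0$, and
  $$
  s_k=(k-1)\,y^k-2\binom k2c_2(W)\,y^{k-2}
  =-(k^2-1)\,c_2(W)\,y^{k-2}\neq0\,.
  $$
  The ideal generated by the $N_k$ with $k\neq2$ is the kernel of the
  signature, since $\CP^2$ has signature $1$. Hence a non-zero multiple of
  $x$ is represented by a fibred manifold $N$.

  \smallskip
  $\bullet$ We have $c_{n+1}[N]=0=\chi(N)$. On a closed connected
  manifold, a stable complex structure whose top Chern class is the Euler
  class has the same Chern classes as some almost complex structure
  \cite[Theorem~1.7]{Thomas}. Let $I$ be such a structure on $N$, and let
  $T_v$ be the tangent bundle along the fibres. Then $\xi=T_v\cap IT_v$ is
  a complex bundle of rank $n$, with $T_v=\xi\oplus\R$ and
  $TN=\xi\oplus\C$. In other words, $N$ is the mapping torus of a
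  diffeomorphism $\psi$ of a closed connected manifold $M$, and carries a
  path $\xi_t$ of almost contact structures with $\xi_1=\psi^*\xi_0$.

  \smallskip
  $\bullet$ Choose a section of $N\to S^1$. The complex bundle $\xi$ is
  trivial along it. Using such a trivialisation to build a tubular
  neighbourhood, we may assume that $\psi$ is the identity on a ball of
  $M$. We may also assume that on this ball $\xi_t$ is a fixed contact
  structure containing an overtwisted disc.

  By \cite[Theorem~1.2]{BEM}, the contact structures on $M$ with this
  fixed overtwisted disc form a space weakly homotopy equivalent to the
  corresponding space of almost contact structures. So we can first deform
  $\xi_0$, and with it $\xi_1=\psi^*\xi_0$, to a contact structure. We can
  then deform $\xi_t$, with fixed ends, to a path of contact structures.
  By Gray's theorem, $N$ is now the mapping torus of a contactomorphism,
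  with $H\cong\xi$.
\end{proof}

Let $L\in H^{2n+2}(BU(n);\R)$ be Hirzebruch's class of the underlying real
bundle. It is zero for $n$ even. For $n$ odd it is non-zero, since the
coefficient of $y^{n+1}$ in $y/\tanh y$ does not vanish.

\begin{cor}
  \label{cor:L}
  A class $\Phi\in H^{2n+2}(BU(n);\R)$ vanishes on all contact mapping
  tori if and only if it is a multiple of $L$.
\end{cor}

\begin{proof}
  Mapping tori have zero signature, so $L$ vanishes on them. Conversely,
  write $\Phi$ as a polynomial in $c_1,\dots,c_n$, and see it as a linear
  form on $\Omega^U_{2n+2}$. By Proposition~\ref{prop:tori}, it is a
  linear combination of the signature and of $c_{n+1}$. Chern numbers
  being linearly independent \cite{Stong}, this relation holds in
  $H^{2n+2}(BU;\R)$. We restrict it to $BU(n)$, where $c_{n+1}=0$.
\end{proof}

Proposition~\ref{prop:tori} has a consequence in index theory. The
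\emph{contact degree} of a contactomorphism $\varphi$ is the relative index
of a generalised Szeg\H{o} projector and of its transform by $\varphi$.
Epstein and Melrose \cite{EM} proved that it is, up to sign, the index of
the $\mathrm{Spin}^c$ Dirac operator of $M_\varphi$, that is, the Todd
number of $M_\varphi$.

\begin{cor}
  In every odd dimension at least $5$, some closed contact manifold has a
  contactomorphism of non-zero contact degree.
\end{cor}

\begin{proof}
  For $n\geq2$, the class
  $[\CP^1]^{n-1}\bigl(3[\CP^1]^2-4[\CP^2]\bigr)$ has signature $0$, top
  Chern number $0$ and Todd number $-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first compute the class of $\delta\eta$, for $n$ odd. Let $g_t$ be a
path which is constant near its ends. By the signature theorem of
\cite[Theorem~4.14]{APS}, $\eta(g_1)-\eta(g_0)$ is, up to sign, the
integral over $M\times[0,1]$ of the $L$-form of the Levi-Civita
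connection. Replace this connection by the sum of the trivial one on
$\R^2$ and of a unitary connection on $H$ extending those of
\S\ref{sec:CS}. The integral changes by boundary terms, given by the
transgression form between two natural connections on $TM$. This form is a
local density. Hence
\begin{equation}
  \label{eq:eta}
  \delta\eta=\delta\int P_\eta\pm\CS_L
\end{equation}
for some local density $P_\eta$. This also holds trivially for $n$ even.

Now let $F$ be as in the theorem. Its variation is an anomaly, so
$\delta F=\delta\int P'+\CS_\Phi$ by Theorem~\ref{thm:anomaly}. Both $F$
and $\int P'$ take the same value at $g$ and $\varphi^*g$, for any
contactomorphism $\varphi$. By \eqref{eq:period}, $\Phi$ vanishes on all
contact mapping tori. It is therefore a multiple of $L$, by
Corollary~\ref{cor:L}. Then \eqref{eq:eta} provides $a$ and $P$ such that
$F-a\eta-\int P$ has zero variation. This difference is a contact
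invariant, since the space of contact metrics is connected.

Finally suppose that $a\eta+\int P+F_0=0$. Taking variations,
\eqref{eq:eta} and the uniqueness in Theorem~\ref{thm:anomaly} give
$aL=0$, hence $a\eta=0$. Then $\int P=-F_0$ is a contact invariant, and it
vanishes by Theorem~\ref{thm:local}. \qed

\section{The analytic torsion of the contact complex}
\label{sec:torsion}

Let $M$ be closed, and twist the contact complex by a unitary
representation $\rho$ of rank $N$. Let $a_k$ be the coefficient of $t^0$
in the diagonal expansion of the heat kernel of $\Delta_k$, and set
$$
Q_\kappa=\sum_{k=0}^n(-1)^k(n+1-k)\tra(a_k)\,\dvol\,.
$$
We use the following results of \cite[\S3.2]{RS}. The $a_k$ are universal
curvature polynomials, tensored with the identity of the flat bundle. The
number $\kappa(0)=\int_MQ_\kappa$ does not depend on $g$. The contact
Ray--Singer metric on $\det H^*(M,\rho)$ satisfies
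\begin{equation}
  \label{eq:RS}
  \delta\ln\|\quad\|_C=\sum_{k=0}^n(-1)^k\int_M
  \tra(\ast^{-1}\dot\ast\,a_k)\,\dvol\,,
\end{equation}
which equals $2\int_M\Upsilon Q_\kappa$ along
$\theta_\varepsilon=e^{2\varepsilon\Upsilon}\theta$. Since the $\Delta_k$
are homogeneous under constant rescalings of $\theta$, the density
$Q_\kappa$ is scale invariant.

\begin{thm}
  \label{thm:torsion}
  The following holds in every dimension $2n+1$.
  \begin{enumerate}
  \item There is a local $2n$-form $\beta$ such that
    $Q_\kappa=N\,d\beta$. Hence $\kappa(0)=0$, and $\|\quad\|_C$ is
    unchanged by constant rescalings of $\theta$.
  \item There is exactly one functional $\Gamma=a\eta+\int P$, with $a$
    constant and $P$ a local density, such that
    $e^{-N\Gamma}\|\quad\|_C$ is independent of $(\theta,J)$ for all
    $(M,H)$ and $\rho$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Statement (1) is Theorem~\ref{thm:local} applied to $Q_\kappa/N$,
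  together with \eqref{eq:RS} for $\Upsilon=1$.

  For (2), take $\rho$ trivial and $F=\ln(\|\quad\|_C/\|\quad\|_{RS})$.
  This is a real invariant of $(M,g)$. Its variation is \eqref{eq:RS},
  because $\|\quad\|_{RS}$ does not depend on the metric.
  Theorem~\ref{thm:main} gives a unique $\Gamma$ of the stated form with
  $\delta\Gamma=\delta F$. For general $\rho$, the right-hand side of
  \eqref{eq:RS} is $N\,\delta\Gamma$.
\end{proof}

Albin and Quan \cite[Corollary~3]{AQ} proved that
$\ln(\|\quad\|_C/\|\quad\|_{RS})$ is the integral of a universal local
density. By the uniqueness in Theorem~\ref{thm:torsion}, that integral is
$N\Gamma$. Hence $\Gamma$ has no eta term, and
$$
e^{-N\Gamma}\,\|\quad\|_C=\|\quad\|_{RS}\,.
$$
So the Ray--Singer metric is the only contact invariant that can be
obtained from contact analytic torsion by adding local integrals and eta
invariants. Moreover the local term of \cite{AQ} is determined by the heat
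coefficients $a_k$ alone. It is the only local integral with variation
\eqref{eq:RS}, and the proof of Theorem~\ref{thm:anomaly} produces it in
at most $2n+2$ steps.

\begin{rem}
  Only the locality of the variation was used in
  Theorem~\ref{thm:torsion}\,(2). The same statement therefore holds for
  the rescaled contact complex studied on spheres by Kitaoka
  \cite{Kitaoka} and on CR Seifert manifolds by Rumin \cite{Rumin}. Its
  variation is local by Haller's anomaly formula for Rockland complexes
  \cite[\S2]{Haller}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AQ}
P.~Albin and H.~Quan.
\newblock Sub-Riemannian limit of the differential form heat kernels of
contact manifolds.
\newblock {\em Int. Math. Res. Not.}, 2022. arXiv:1912.02326.

\bibitem{Anderson}
I.~M. Anderson.
\newblock Natural variational principles on Riemannian manifolds.
\newblock {\em Ann. of Math. (2)}, 120:329--370, 1984.

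\bibitem{APS}
M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer.
\newblock Spectral asymmetry and Riemannian geometry.~I.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 77:43--69, 1975.

\bibitem{BBH}
G.~Barnich, F.~Brandt, and M.~Henneaux.
\newblock Local BRST cohomology in gauge theories.
\newblock {\em Phys. Rep.}, 338:439--569, 2000.

\bibitem{BHR}
O.~Biquard, M.~Herzlich, and M.~Rumin.
\newblock Diabatic limit, eta invariants and Cauchy--Riemann manifolds of
dimension~$3$.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 40:589--631, 2007.

\bibitem{BEM}
M.~S. Borman, Y.~Eliashberg, and E.~Murphy.
\newblock Existence and classification of overtwisted contact structures in
all dimensions.
\newblock {\em Acta Math.}, 215:281--361, 2015.

\bibitem{BdM}
L.~Boutet de Monvel.
\newblock Vanishing of the logarithmic trace of generalized Szeg\H{o}
projectors.
\newblock In {\em Algebraic analysis of differential equations}, pages
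67--78. Springer, Tokyo, 2008.

\bibitem{EM}
C.~Epstein and R.~Melrose.
\newblock Contact degree and the index of Fourier integral operators.
\newblock {\em Math. Res. Lett.}, 5:363--381, 1998.

\bibitem{Fuks}
D.~B. Fuks.
\newblock {\em Cohomology of infinite-dimensional Lie algebras}.
\newblock Consultants Bureau, New York, 1986.

\bibitem{Gilkey}
P.~B. Gilkey.
\newblock Smooth invariants of a Riemannian manifold.
\newblock {\em Adv. Math.}, 28:1--10, 1978.

\bibitem{Haller}
S.~Haller.
\newblock Analytic torsion of generic rank two distributions in dimension
five.
\newblock {\em J. Geom. Anal.}, 32, 2022. arXiv:2107.02062.

\bibitem{Kitaoka}
A.~Kitaoka.
\newblock Analytic torsions associated with the Rumin complex on contact
spheres.
\newblock {\em Internat. J. Math.}, 31, 2020. arXiv:1911.03092.

\bibitem{Neumann}
W.~D. Neumann.
\newblock Fibering over the circle within a cobordism class.
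\newblock {\em Math. Ann.}, 192:191--192, 1971.

\bibitem{Rumin}
M.~Rumin.
\newblock Topological and dynamical aspects of some spectral invariants of
contact manifolds with circle action.
\newblock arXiv:2409.11787.

\bibitem{RS}
M.~Rumin and N.~Seshadri.
\newblock Analytic torsions on contact manifolds.
\newblock {\em Ann. Inst. Fourier}, 62:727--782, 2012. arXiv:0802.0123.

\bibitem{Ses1}
N.~Seshadri.
\newblock Some notes on analytic torsion of the Rumin complex on contact
manifolds.
\newblock arXiv:0704.1982.

\bibitem{Ses2}
N.~Seshadri.
\newblock Approximately Einstein ACH metrics, volume renormalization, and an
invariant for contact manifolds.
\newblock {\em Bull. Soc. Math. France}, 137:63--91, 2009. arXiv:0707.0597.

\bibitem{Stong}
R.~E. Stong.
\newblock {\em Notes on cobordism theory}.
\newblock Princeton University Press, Princeton, NJ, 1968.

\bibitem{Tamarkin}
D.~E. Tamarkin.
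\newblock Topological invariants of connections on symplectic manifolds.
\newblock {\em Funct. Anal. Appl.}, 29:258--267, 1995.

\bibitem{Tanno}
S.~Tanno.
\newblock Variational problems on contact Riemannian manifolds.
\newblock {\em Trans. Amer. Math. Soc.}, 314:349--379, 1989.

\bibitem{Thomas}
E.~Thomas.
\newblock Complex structures on real vector bundles.
\newblock {\em Amer. J. Math.}, 89:887--908, 1967.

\end{thebibliography}

\end{document}
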